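\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ii}{\mathtt{i}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\Td}{\mathrm{Td}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\amb}{V_{\mathrm{amb}}}
\newcommand{\prim}{V_{\mathrm{prim}}}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\im}{Image}

\begin{document}
\title[Dubrovin type conjecture for complete intersections]
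{A short proof of the Dubrovin type conjecture for Fano complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sanda and Shamoto proved that smooth Fano complete intersections of index at
least two satisfy their analogue of Dubrovin's conjecture. We give a short proof
of this theorem. The semiorthogonal decomposition is read off from an explicit
chain of subcategories built from line bundles. One Mellin--Barnes integral,
estimated by Stirling's formula, shows that this chain lifts the filtration of
flat sections by growth. The proof needs no braid group action, no Stokes factor,
no non-commutative Hodge structure, and no known case of the Gamma conjectures.
\end{abstract}
\maketitle

\section{Introduction}
Our aim is to simplify the proof of the main theorem of Sanda and Shamoto
\cite{ss}. After recalling its background in \S\ref{intro dub}, we state it in
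\S\ref{intro main}. The argument and its sources are described in
\S\ref{intro outline} and \S\ref{intro earlier}.

\subsection{Dubrovin's conjecture and Gamma conjectures}\label{intro dub}
The quantum connection of a Fano manifold $X$ has an irregular singular point.
When the quantum cohomology is semisimple, Dubrovin \cite{dubicm} predicted that
the Stokes matrix at this point is the Euler matrix of a full exceptional
collection in $D^b(X)$. Galkin, Golyshev and Iritani \cite{ggi} sharpened the
prediction by using the Gamma class to attach a flat section to each object.
Their Gamma conjecture I says that $\oo_X$ gives the flat section of fastest
decay along the positive real axis. Gamma conjecture II describes a whole
asymptotic basis in the same way.

\subsection{The analogue and the main theorem}\label{intro main}
Sanda and Shamoto removed the assumption of semisimplicity. If the quantum
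connection is of exponential type, its flat sections on a sector slightly wider
than a half-plane decompose according to their exponential behaviour. The
\emph{Dubrovin type conjecture} asks that this decomposition come from a
semiorthogonal decomposition of $D^b(X)$; see Definition \ref{conj}.

\begin{theorem}[{\cite[Theorem 1.2]{ss}}]\label{main}
The Dubrovin type conjecture holds for every smooth Fano complete intersection in
a projective space whose Fano index is at least $2$.
\end{theorem}

The proof below treats all dimensions and all generic phases at once. It includes
the primitive cohomology, whether even or odd.

\subsection{Outline of the proof}\label{intro outline}
The proof in \cite{ss} has three parts, and we replace each of them.
\begin{enumerate}
\item In \cite{ss}, the line bundles $\oo(k)$ are matched with flat sections on
different sectors. Bringing them to a common sector requires Stokes data with
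several phases, compatible braid group actions on both sides, and a description
of Stokes factors by braids. We compare \emph{filtrations} instead. On a fixed
ray, the decaying steps of the growth filtration are spanned by classes of line
bundles, and the other steps are orthogonals of such spans. The same recipe
defines a chain of subcategories, whose successive pieces are the required
decomposition (Theorem \ref{criterion}).
\item In \cite{ss}, Gamma conjecture I for $X$ is obtained from the case of
projective spaces \cite{ggi} and its compatibility with hyperplane sections
\cite{gi}. We only check that a Mellin--Barnes integral decays faster than every
power of $z$ on a half-plane (Proposition \ref{mellin}). The half-plane then
forces the exponential rate, so no asymptotic expansion is computed.
\item In \cite{ss}, exponential type is deduced from the non-commutative Hodge
structures of Reichelt and Sevenheck \cite{rs}. We use a diagonal gauge
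transformation of the hypergeometric equation (Proposition \ref{exptype}).
\end{enumerate}
We quote the classical local theory of linear differential equations, general
facts on quantum connections and Fourier--Mukai functors, and Givental's mirror
theorem. All of these are also used in \cite{ss}. From \cite{ss} itself we assume
only definitions.

\subsection{Earlier work}\label{intro earlier}
Several ideas are kept from \cite{ss}. These are the treatment of the primitive
cohomology (which follows \cite[\S 7]{gi}), the correspondence between rotating
$z$ and twisting by $\oo(1)$ (see also \cite{ggi}, \cite{hkls}), and the recovery
of the summand at the eigenvalue $0$ as an orthogonal.

Mellin--Barnes integrals were applied to projective spaces by Dubrovin
\cite{dubpai}, by Guzzetti \cite{guz} and in \cite[\S 5]{ggi}, and to complete
intersections by Cotti \cite{cot}. Their precise asymptotics, due to Barnes, are
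used for related Gamma conjectures in \cite{sz}, \cite{shsh}. Stokes data are
described by opposite filtrations in \cite{hsa}. Passing from growth rates to
semiorthogonal decompositions is also a theme of Halpern-Leistner's programme
\cite{hl}; see \cite{zul} for projective spaces. Exponential type is now known
for all Fano manifolds by work of Chen \cite{chen}, following Pomerleano and
Seidel \cite{ps}, but we do not use these deeper results. Our contribution is the
criterion of Theorem \ref{criterion} and the short route that it opens.

\subsection{Plan of the paper}
Two classical theorems on differential equations are stated in \S 2. The two
sides of the conjecture are described in \S 3 and \S 4. In \S 5 we state the
conjecture and prove the criterion. In \S 6 we check its hypotheses for complete
intersections.

\section{Preliminary}
The variable $z$ ranges over the universal cover of $\C^*$, so $\arg z\in\R$. On
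a ray or a sector, a function is \emph{moderate} if it is $O(|z|^{-N})$ for some
$N$ as $z\to0$. It \emph{decays rapidly} if it is $O(|z|^N)$ for every $N$.

\begin{definition}
Let $C\subset\C$ be a finite set with multiplicities $\nu_u\ge1$ ($u\in C$). A
linear differential system, meromorphic at $z=0$, is \emph{of exponential type
with spectrum $C$} if it is gauge equivalent over $\C((z))$ to a direct sum of
systems
\[
 z\partial_zY=\bigl(u/z+B_u(z)\bigr)Y,\qquad
 B_u\in\mathrm{Mat}_{\nu_u}(\C[[z]]),\quad u\in C.
\]
\end{definition}

\begin{theorem}[{\cite[\S 11]{was}}]\label{formal}
Let $A$ and $B$ be constant matrices. If $A$ is diagonalizable, then
$z\partial_zY=(A/z+B)Y$ is of exponential type, and its spectrum is that of $A$,
with multiplicities.
\end{theorem}

This is the formal splitting lemma: the system can be made block diagonal along
the eigenspaces of $A$ without changing its leading term.

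For $\theta\in\R$, we call $h(u):=\Im(e^{-\ii\theta}u)$ the \emph{height} of
$u\in\C$. It satisfies
\begin{equation}\label{height}
 |e^{-u/z}|=e^{\mp h(u)/|z|}\qquad\text{on the ray }\arg z=\theta\pm\pi/2.
\end{equation}
The phase $\theta$ is \emph{generic} if $h$ is injective on $C$. Generic phases
are dense in $\R$. We write $\Sigma_\theta$ for the sector
$|\arg z-\theta|\le\pi/2+\varepsilon$, where $\varepsilon>0$ is sufficiently
small.

\begin{theorem}[{Hukuhara--Turrittin; see \cite[Lemma 8.3]{hse},
\cite[Proposition 2.2]{hsa}}]\label{sector}
Consider a system of exponential type with spectrum $C$, and let $\theta$ be
generic. Then the system has a fundamental matrix
\[
 M(z)\cdot\bigoplus_{u\in C}e^{-u/z}\,\id_{\C^{\nu_u}}
\]
such that $M$ and $M^{-1}$ are moderate on $\Sigma_\theta$.
\end{theorem}

\section{A-mutation systems}
\subsection{Fundamental solutions and pairings}
Let $X$ be a Fano manifold of dimension $n$. Put $V:=H^\bullet(X;\C)$ and let
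$(\cdot,\cdot)$ be the Poincar\'e pairing. We use the operators
\[
 U:=c_1(X)*_0,\qquad \rho:=c_1(X)\cup,\qquad \mu|_{H^p(X)}:=(p-n)/2,
\]
where $*_0$ is the small quantum product at the parameter $0$. The first two are
self-adjoint, and $\mu$ is skew-adjoint. The quantum connection is
\[
 \nabla=d-(U/z-\mu)\,dz/z.
\]
There is a unique $\mathrm{End}(V)$-valued holomorphic function $S$ on
$\PP^1\setminus\{0\}$ such that $S(z)$ and $z^\mu S(z)z^{-\mu}$ are both
$\id+O(1/z)$ at $z=\infty$ and
\[
 \Phi(\alpha)(z):=(2\pi)^{-n/2}S(z)z^{-\mu}z^\rho\alpha
\]
is flat for every $\alpha\in V$. Moreover
$(S(-z)\alpha,S(z)\beta)=(\alpha,\beta)$. See \cite{dubpai} or
\cite[Proposition 2.3.1]{ggi}, whose proof applies to odd classes as well. The
map $\Phi$ identifies $V$ with the space of flat sections. Since $\rho$
anticommutes with $e^{\pi\ii\mu}$, we have
\begin{equation}\label{pairing}
 [\alpha,\beta):=(2\pi)^{-n}\bigl(e^{\pi\ii\mu}e^{-\pi\ii\rho}\alpha,\beta\bigr)
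 =\bigl(\Phi(\alpha)(e^{-\pi\ii}z),\Phi(\beta)(z)\bigr).
\end{equation}
This pairing is non-degenerate. For a subspace $W\subset V$, put
$W^\perp:=\{\beta\mid[W,\beta)=0\}$ and ${}^\perp W:=\{\beta\mid[\beta,W)=0\}$.

\subsection{The decomposition by growth}
Let $C_X$ be the set of eigenvalues of $U$, with their algebraic multiplicities
$\nu_u$. In this subsection we assume that $\nabla$ is of exponential type with
spectrum $C_X$. For generic $\theta$ and $u\in C_X$, put
\[
 V_u=V_u^\theta:=\{\alpha\in V\mid e^{u/z}\Phi(\alpha)
 \text{ is moderate on }\Sigma_\theta\}.
\]
For $a\in\R$, put $V_{\ge a}:=\sum_{h(u)\ge a}V_u$ and
$V_{<a}:=\sum_{h(u)<a}V_u$. The next lemma is standard; compare
\cite[\S 2.4]{irisur}.

\begin{lemma}\label{aside}\
\begin{enumerate}
\item $V=\bigoplus_{u\in C_X}V_u$, and $\dim V_u=\nu_u$.
\item If $\alpha$ has a non-zero component in $V_u$, then
$e^{-u/z}/\|\Phi(\alpha)(z)\|$ is moderate on $\Sigma_\theta$.
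\item ${}^\perp(V_{\ge a})=V_{<a}$ and $(V_{<a})^\perp=V_{\ge a}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Through $\Phi$, the blocks of columns in Theorem \ref{sector} give a
decomposition $V=\bigoplus_uV'_u$ with $V'_u\cong\C^{\nu_u}$. If $\alpha$ has
components $\alpha_u$, then
\[
 M(z)^{-1}\Phi(\alpha)(z)=(e^{-u/z}\alpha_u)_{u\in C_X}.
\]
Hence $V'_u\subset V_u$, and (2) holds for this decomposition. If $\alpha\in V_v$
and $\alpha_u\ne0$, it follows that $e^{(v-u)/z}$ is moderate on both rays in
\eqref{height}. Then $h(u)=h(v)$, so $u=v$. Thus $V'_v=V_v$, which proves (1)
and (2).

Let $\alpha\in V_u$ and $\beta\in V_v$ with $h(u)<h(v)$. On the ray
$\arg z=\theta+\pi/2$, the right side of \eqref{pairing} is
$O(|z|^{-N}e^{(h(u)-h(v))/|z|})$, so $[\alpha,\beta)=0$. Therefore
$[V_{<a},V_{\ge a})=0$, and (3) follows by comparing dimensions.
\end{proof}

\begin{remark}\label{same}
The A-mutation system of \cite[Definition 3.5]{ss} is defined by the unique
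splitting of the Stokes filtration over $\Sigma_\theta$. In a given direction,
the step of this filtration indexed by $w\in\C$ consists of those $\alpha$ for
which $e^{-w/z}\Phi(\alpha)$ is moderate near that direction. By
Lemma \ref{aside}, it is the sum of those $V_u$ for which $e^{-(w+u)/z}$ is
moderate there. So the $V_u$ form that splitting, and $V_u$ is the image of the
map denoted by ${}^A\!f_{\theta,-u}$ in \cite{ss}.
\end{remark}

\section{B-mutation systems}
\subsection{Gamma classes}
Let $\Ch$ and $\Td_X$ be the Chern character and the Todd class, with their parts
of degree $2p$ multiplied by $(2\pi\ii)^p$. Let
$\hat\Gamma_X:=\prod_j\Gamma(1+\delta_j)$, where the $\delta_j$ are the Chern
roots of $TX$. For $E\in D^b(X)$, put $\gamma(E):=\hat\Gamma_X\Ch(E)$.

The operator $e^{\pi\ii\mu}$ acts on $H^{2p}(X)$ by $(-1)^p\ii^{-n}$. Hence the
reflection formula
$e^{\pi\ii x}\Gamma(1-x)\Gamma(1+x)=2\pi\ii x/(1-e^{-2\pi\ii x})$ gives
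\begin{equation}\label{hrr}
 [\gamma(E),\beta)=\frac1{(2\pi\ii)^n}
 \int_X\Ch(E^\vee)\,\Td_X\,\hat\Gamma_X^{-1}\beta\qquad(\beta\in V).
\end{equation}
In particular $[\gamma(E),\gamma(E'))=\chi(E,E')$ by the Riemann--Roch theorem.
The classes $\gamma(E_i)$ of an exceptional collection are therefore linearly
independent. Taking adjoints in the definition \eqref{pairing}, we also get
\begin{equation}\label{serre}
 [\beta,\gamma(E))=(-1)^n[e^{2\pi\ii\rho}\gamma(E),\beta)
 =(-1)^n[\gamma(E\otimes\omega_X^{-1}),\beta).
\end{equation}

\subsection{Hochschild homology for admissible subcategories}
As in \cite{ss}, the Hochschild homology of $X$ is identified with $V$ by the
Hodge decomposition. Let $\mathbf\Gamma:V\to V$ be multiplication by
$\hat\Gamma_X/\sqrt{\Td_X}$. For a Fourier--Mukai functor $F:D^b(X)\to D^b(X)$
with kernel $\mathcal K$, put
\[
 \phi_F(\alpha):=\pi_{2*}\bigl(\pi_1^*\alpha\cup\Ch(\mathcal K)
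 \sqrt{\Td_{X\times X}}\bigr),\qquad
 F_*:=\mathbf\Gamma\phi_F\mathbf\Gamma^{-1},
\]
where $\pi_{2*}$ is $(2\pi\ii)^{-n}$ times integration along the fibre. We use
the following general facts.
\begin{itemize}
\item The map $F_*$ is additive in the kernel and respects identities and
compositions \cite[\S 5.2]{huy}. It depends only on the isomorphism class of the
functor $F$ \cite[Corollary 4.4]{cs}.
\item An exceptional collection generates an admissible subcategory. Orthogonals
of admissible subcategories, and components of semiorthogonal decompositions of
$D^b(X)$, are admissible \cite{bk}. Our convention is
$D^b(X)=\langle\A^\perp,\A\rangle=\langle\A,{}^\perp\A\rangle$.
\item The projections onto the components of a semiorthogonal decomposition of
$D^b(X)$ are Fourier--Mukai functors. Their kernels are the successive cones of a
filtration of $\oo_\Delta$ (\cite[Theorem 7.1 and its proof]{kuzbas},
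\cite[Theorem 3.7]{kuzhoc}).
\end{itemize}
For an admissible subcategory $\A$, let $P_\A$ be the projection onto $\A$ in
$\langle\A^\perp,\A\rangle$, viewed as an endofunctor of $D^b(X)$. The Hochschild
homology of $\A$ is $\mathrm{HH}_\bullet(\A):=\im\phi_{P_\A}$. We put
\[
 V(\A):=\mathbf\Gamma(\mathrm{HH}_\bullet(\A))=\im(P_\A)_*.
\]

\begin{lemma}\label{bside}\
\begin{enumerate}
\item If $\A\subset\B$ are admissible, then $V(\A)\subset V(\B)$.
\item If $D^b(X)=\langle\A_1,\dots,\A_m\rangle$, then $V=\sum_iV(\A_i)$.
\item Let $\E$ be generated by an exceptional collection $E_1,\dots,E_p$, and let
$W$ be the span of the $\gamma(E_i)$. Then
\[
 V(\E)\subset W,\qquad V(\E^\perp)\subset W^\perp,\qquad
 V({}^\perp\E)\subset{}^\perp W.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
If a Fourier--Mukai functor $F$ takes values in $\A$, then $P_\A F\cong F$, so
$\im F_*\subset V(\A)$. This gives (1). It also gives (2), because the maps
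induced by the $m$ projections add up to the identity.

If instead $F$ vanishes on $\A$, then $FP_\A\cong0$, so $F_*$ vanishes on
$V(\A)$. The functor $N_E:=R\mathrm{Hom}(E,-)\otimes E$ has kernel
$E^\vee\boxtimes E$, and \eqref{hrr} shows that
\[
 (N_E)_*\beta=[\gamma(E),\beta)\,\gamma(E).
\]
Each $N_{E_i}$ vanishes on $\E^\perp$, so $V(\E^\perp)\subset W^\perp$. By Serre
duality, ${}^\perp\E=(\E\otimes\omega_X^{-1})^\perp$. Hence the last inclusion in
(3) follows from the middle one and \eqref{serre}.

Finally, let $L_i$ be the functor whose kernel is the cone of the evaluation map
$E_i^\vee\boxtimes E_i\to\oo_\Delta$. It kills $E_i$ and fixes $E_j$ for $j<i$.
So $L:=L_1\cdots L_p$ vanishes on $\E$, and $L_*$ vanishes on $V(\E)$. Since
$(L_i)_*=\id-(N_{E_i})_*$, we have $\beta-L_*\beta\in W$ for all $\beta\in V$.
Thus $V(\E)\subset W$.
\end{proof}

\section{Dubrovin type conjectures}
\begin{definition}[{\cite[Definition 5.2]{ss}}]\label{conj}
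A Fano manifold $X$ \emph{satisfies the Dubrovin type conjecture} if $\nabla$ is
of exponential type with spectrum $C_X$, and if the following holds for every
generic $\theta$. Write $C_X=\{v_1,\dots,v_m\}$ with $h(v_1)>\dots>h(v_m)$. Then
there is a semiorthogonal decomposition $D^b(X)=\langle\A_1,\dots,\A_m\rangle$
such that
\[
 V(\A_i)=V^\theta_{v_i}\qquad(1\le i\le m).
\]
\end{definition}

In \cite{ss} the summands are indexed by $-C_X$ in order of increasing height,
and the decomposition carries a framing, for which we take the identity functors
of the $\A_i$. By Remark \ref{same}, the displayed equalities are then exactly
the condition that $\mathbf\Gamma$ is an isomorphism from the B-mutation system
to the A-mutation system.

Suppose now that $\omega_X^{-1}\cong\oo(r)$ for a line bundle $\oo(1)$ and an
integer $r\ge1$. For $k\in\Z$, put
\[
 \varphi_k:=-2\pi k/r,\qquad \gamma_k:=\gamma(\oo(k)).
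\]

\begin{theorem}\label{criterion}
Assume the following two conditions.
\begin{enumerate}
\item[(a)] The connection $\nabla$ is of exponential type with spectrum $C_X$.
For some $T>0$, the non-zero elements of $C_X$ are the $r$ numbers
$u_k:=Te^{\ii\varphi_k}$, and each has multiplicity one.
\item[(b)] For every $k\in\Z$, the section $\Phi(\gamma_k)$ decays rapidly on
each ray with $|\arg z-\varphi_k|<\pi/2$.
\end{enumerate}
Then $X$ satisfies the Dubrovin type conjecture.
\end{theorem}
\begin{proof}
\emph{Step 1: the rate of decay.} We claim that
\begin{equation}\label{rate}
 e^{u_k/z}\Phi(\gamma_k)\text{ is moderate on each ray with }
 |\arg z-\varphi_k|<\pi/2.
\end{equation}
Take $0<\delta<\pi/(2r)$ and a generic $\theta'$ with
$|\theta'-\varphi_k|<\delta$. The rays with $|\arg z-\varphi_k|<\pi/2-\delta$ lie
in $\Sigma_{\theta'}$. If $\gamma_k$ has a non-zero component in $V_u^{\theta'}$,
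then $e^{-u/z}$ decays rapidly on all these rays, by (b) and
Lemma \ref{aside}(2). Hence $u\ne0$, and $u$ has an argument within $\delta$ of
$\varphi_k$. By (a), this forces $u=u_k$. So $\gamma_k\in V^{\theta'}_{u_k}$.
Since $\delta$ is arbitrarily small, \eqref{rate} follows.

\smallskip
\emph{Step 2: the filtration of $V$.} Fix a generic $\theta$ and put
\[
 K:=\{k\in\Z\mid|\varphi_k-\theta|<\pi\}.
\]
This set consists of at most $r$ consecutive integers. By Kodaira vanishing,
$(\oo(k))_{k\in K}$ is an exceptional collection, so the $\gamma_k$ with $k\in K$
are linearly independent. Every element of $C_X$ of non-zero height equals $u_k$
for exactly one $k\in K$, and $h(u_k)=T\sin(\varphi_k-\theta)$.

Let $k\in K$. If $h(u_k)>0$, then $\theta<\varphi_k<\theta+\pi$, so \eqref{rate}
applies to the ray $\arg z=\theta+\pi/2$. By Lemma \ref{aside}(2) and
\eqref{height}, the class $\gamma_k$ has components only in those $V_u$ with
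$h(u)\ge h(u_k)$. If $h(u_k)<0$, the ray $\arg z=\theta-\pi/2$ shows likewise
that $\gamma_k$ has components only where $h(u)\le h(u_k)$. Counting dimensions,
we obtain
\begin{equation}\label{flag}
\begin{aligned}
 V_{\ge a}&=\mathrm{span}\{\gamma_k\mid k\in K,\ h(u_k)\ge a\}&&(a>0),\\
 V_{<a}&=\mathrm{span}\{\gamma_k\mid k\in K,\ h(u_k)<a\}&&(a\le0).
\end{aligned}
\end{equation}

\smallskip
\emph{Step 3: the filtration of $D^b(X)$.} Define admissible subcategories by
\[
 \F(a):=\begin{cases}
 \langle\oo(k)\mid k\in K,\ h(u_k)\ge a\rangle&(a>0),\\
 \langle\oo(k)\mid k\in K,\ h(u_k)<a\rangle^\perp&(a\le0).
 \end{cases}
\]
They increase as $a$ decreases. This is clear within each of the two ranges. To
pass from one to the other, note that $h(u_k)>0>h(u_{k'})$ with $k,k'\in K$
implies $\varphi_k>\theta>\varphi_{k'}$. Then $k<k'$, so
$\oo(k)\in\langle\oo(k')\rangle^\perp$.

In both ranges, Lemma \ref{bside}(3), \eqref{flag} and Lemma \ref{aside}(3) give
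\begin{equation}\label{lift}
 V(\F(a))\subset V_{\ge a},\qquad V({}^\perp\F(a))\subset V_{<a}.
\end{equation}
For $a\le0$ we use here that ${}^\perp(\E^\perp)=\E$ when $\E$ is admissible.

Put $\F_0:=0$, $\F_m:=D^b(X)$, and $\F_i:=\F(h(v_i))$ for $0<i<m$. Set
\[
 \A_i:=\F_i\cap{}^\perp\F_{i-1}\qquad(1\le i\le m).
\]
Since $\F_{i-1}$ is admissible and contained in $\F_i$, we have
$\F_i=\langle\F_{i-1},\A_i\rangle$. Hence
$D^b(X)=\langle\A_1,\dots,\A_m\rangle$. By \eqref{lift} and Lemma \ref{bside}(1),
\[
 V(\A_i)\subset\Bigl(\bigoplus_{j\le i}V_{v_j}\Bigr)\cap
 \Bigl(\bigoplus_{j\ge i}V_{v_j}\Bigr)=V_{v_i}.
\]
The $V(\A_i)$ span $V$ by Lemma \ref{bside}(2), and the sum of the $V_{v_i}$ is
direct. So all these inclusions are equalities.
\end{proof}

\section{Complete intersections}
Let $X\subset\PP^{n+c}$ be as in Theorem \ref{main}, cut out by equations of
degrees $d_1,\dots,d_c$, and let $H=c_1(\oo(1))$ be the hyperplane class. We
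allow $c=0$. If $n=1$, then $X\cong\PP^1$ and we take $c=0$. With this convention
$H$ is indivisible, by the Lefschetz theorem. So the Fano index is
\[
 r=n+c+1-\textstyle\sum_jd_j\ge2.
\]
Put $l:=n+1-r=\sum_j(d_j-1)$ and $D:=\prod_jd_j^{d_j}$.

\subsection{Calculations of cohomology}
Let $\amb$ be the span of $1,H,\dots,H^n$, and let $\prim$ be its orthogonal for
the Poincar\'e pairing. Then $V=\amb\oplus\prim$, and $\prim\subset H^n(X)$ by
the Lefschetz theorem. We use the mirror theorem in the following form.

\begin{theorem}\label{mirror}
The operator $U$ preserves $\amb$. For $\alpha\in\amb$, we have
\[
 (S(z)^{-1}1,\alpha)=\sum_{d\ge0}\int_X
 \frac{\prod_{j=1}^c\prod_{i=1}^{d_jd}(d_jH+iz)}
      {\prod_{i=1}^d(H+iz)^{n+c+1}}\,\alpha.
\]
\end{theorem}

For the first assertion, see \cite[Corollary 2.5]{iriper}. The second is
Givental's formula \cite[\S 9]{giv} for the $J$-function, whose value at the
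parameter $0$ is $S(z)^{-1}1$ (see \cite[\S 3.3]{gi}).

Put $\vartheta:=r^{-1}z\partial_z$. For $\alpha\in\amb$, put
$y_\alpha(z):=(2\pi z)^{n/2}(1,\Phi(\alpha)(z))$.

\begin{lemma}\label{cyclic}\
\begin{enumerate}
\item Both $\nabla$ and $\Phi$ respect the decomposition $V=\amb\oplus\prim$, and
$U=\mu=0$ on $\prim$.
\item There are $e_j\in\amb[z^{-1}]$ $(j\ge0)$ such that
\[
 \vartheta^jy_\alpha=(2\pi z)^{n/2}(e_j,\Phi(\alpha))\qquad(\alpha\in\amb).
\]
The element $e_j-z^{-j}(U/r)^j1$ has degree less than $j$ in $z^{-1}$. Moreover
$e_0,\dots,e_n$ is a basis of $\amb[z^{\pm1}]$ over $\C[z^{\pm1}]$.
\end{enumerate}
\end{lemma}
\begin{proof}
The operators $U$, $\rho$, $\mu$ preserve $\amb$, and by adjointness they
preserve $\prim$. So they commute with the involution that is $1$ on $\amb$ and
$-1$ on $\prim$. By uniqueness, so does $S$. Curves of degree $d$ contribute to
$U$ an operator of cohomological degree $2-2rd$, which is non-zero since $r\ge2$.
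As $\prim\subset H^n(X)$, we get (1).

By the flatness of $\Phi(\alpha)$, the formula in (2) holds with
\[
 e_j:=\bigl(\vartheta+r^{-1}(U/z+\mu+n/2)\bigr)^j1.
\]
The assertion on the degree in $z^{-1}$ is clear. The last assertion holds
because $e_j$ equals $z^{-j}H^j$ up to terms of lower cohomological degree.
\end{proof}

\subsection{A Mellin--Barnes integral}
Put
\[
 G(s):=\frac{\Gamma(s)^{n+c+1}}{\prod_j\Gamma(d_js)},\qquad
 Q(s):=\prod_{j=1}^c\prod_{i=1}^{d_j-1}\Bigl(s-\frac i{d_j}\Bigr)
 =\sum_{j=0}^lq_js^j,
\]
so that $q_l=1$. The function $G$ has poles only at $0,-1,-2,\dots$. From
$\Gamma(s+1)=s\Gamma(s)$ we get
\begin{equation}\label{shift}
 s^{n+1}G(s)=D\,Q(s+1)G(s+1).
\end{equation}

\begin{proposition}\label{mellin}
For $k\in\Z$, $\sigma>0$ and $|\arg z-\varphi_k|<\pi/2$, we have
\begin{equation}\label{integral}
 y_{\gamma_k}(z)=\frac1{2\pi\ii}\int_{\sigma-\ii\infty}^{\sigma+\ii\infty}
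 G(s)\,e^{2\pi\ii ks}z^{rs}\,ds.
\end{equation}
Moreover, $X$ satisfies condition {\rm(b)} of Theorem $\ref{criterion}$.
\end{proposition}
\begin{proof}
Put
\[
 g(x):=\frac{\Gamma(1+x)^{n+c+1}}{\prod_j\Gamma(1+d_jx)},\qquad
 I_d(x):=\frac{\prod_j\prod_{i=1}^{d_jd}(d_jx-i)}{\prod_{i=1}^d(x-i)^{n+c+1}}.
\]
Then $G(x-d)=d_1\cdots d_c\,x^{-n-1}g(x)I_d(x)$. The Euler and normal bundle
sequences give $\gamma_k=g(H)e^{2\pi\ii kH}$. For every power series $f$, we have
$\int_Xf(H)=d_1\cdots d_c\Res_{x=0}x^{-n-1}f(x)$.

Now $y_\alpha=z^{n/2}(S(-z)^{-1}1,z^{-\mu}z^\rho\alpha)$. The adjoint of
$z^{n/2-\mu}$ is $z^{n/2+\mu}$, which replaces $H$ by $zH$. Hence
Theorem \ref{mirror} gives
\begin{equation}\label{residues}
 y_{\gamma_k}(z)=\sum_{d\ge0}\int_Xz^{r(H-d)}I_d(H)\,\gamma_k
 =\sum_{d\ge0}\Res_{s=-d}G(s)\,e^{2\pi\ii ks}z^{rs}.
\end{equation}

Write $s=\sigma+\ii t$. We have
\begin{equation}\label{stirling}
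 |e^{2\pi\ii ks}z^{rs}|=|z|^{r\sigma}e^{-rt(\arg z-\varphi_k)},\qquad
 G(s)=O\bigl(|t|^Ne^{-r\pi|t|/2}\bigr).
\end{equation}
The estimate is Stirling's formula. It holds as $|t|\to\infty$ in any vertical
strip, with $N$ depending on the strip. So the integral in \eqref{integral}
converges absolutely, and we may move its line to $\Re s=1/2-d$, collecting the
first $d$ residues in \eqref{residues}. By \eqref{shift}, the ratio $G(s)/G(s+1)$
is a rational function vanishing at infinity. Hence, for fixed $z$ and large $d$,
the integral of the absolute value of the integrand over $\Re s=1/2-d$ is at
least halved when $d$ increases by one. It therefore tends to $0$, and
\eqref{integral} follows.

Applying $\vartheta^j$ to \eqref{integral} inserts a factor $s^j$. By
\eqref{stirling}, $\vartheta^jy_{\gamma_k}=O(|z|^{r\sigma})$ for every
$\sigma>0$ on each ray with $|\arg z-\varphi_k|<\pi/2$. By Lemma \ref{cyclic},
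the coordinates of $z^{n/2}\Phi(\gamma_k)$ are $\C[z^{\pm1}]$-linear combinations
of these functions. This proves (b).
\end{proof}

\subsection{Exponential type and the main theorem}
\begin{proposition}\label{exptype}
$X$ satisfies condition {\rm(a)} of Theorem $\ref{criterion}$, with $T=rD^{1/r}$.
\end{proposition}
\begin{proof}
By Lemma \ref{cyclic}(1), the summand $\prim$ carries the trivial connection and
contributes only to the eigenvalue $0$. It remains to treat $\amb$.

Apply $\vartheta^{n+1}$ to \eqref{integral}, use \eqref{shift}, and replace $s+1$
by $s$. We find that $y=y_{\gamma_k}$ solves
\begin{equation}\label{ode}
 \vartheta^{n+1}y=Dz^{-r}Q(\vartheta)y
\end{equation}
on a sector, and hence everywhere. The classes $\gamma_k=g(H)e^{2\pi\ii kH}$,
$k\in\Z$, span $\amb$, so every $y_\alpha$ solves \eqref{ode}. By
Lemma \ref{cyclic}(2), this means that $e_{n+1}=Dz^{-r}\sum_jq_je_j$. The
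coefficient of $z^{-n-1}$ gives $(U/r)^{n+1}1=D\,(U/r)^l1$. Since
$1,U1,\dots,U^n1$ is a basis of $\amb$, the characteristic polynomial of $U/r$ on
$\amb$ is $x^l(x^r-D)$. Thus the eigenvalues of $U$ are as stated in (a).

Now put $Y_j:=z^{\max(0,j-l)}\vartheta^jy_\alpha$ for $0\le j\le n$. By
Lemma \ref{cyclic}(2), the vector $z^{-n/2}Y$ is obtained from $\Phi(\alpha)$ by
a gauge transformation in $\mathrm{GL}_{n+1}(\C[z^{\pm1}])$ independent of
$\alpha$. By \eqref{ode},
\[
 \vartheta Y_j=\begin{cases}
 Y_{j+1}&(j<l),\\[2pt]
 z^{-1}Y_{j+1}+\frac{j-l}rY_j&(l\le j<n),\\[2pt]
 z^{-1}D\,(q_0Y_0+\dots+q_lY_l)+\frac{r-1}rY_n&(j=n).
 \end{cases}
\]
So $z^{-n/2}Y$ solves a system $z\partial_zZ=(rA/z+B)Z$ with constant matrices
$A$ and $B$. The first $l$ rows of $A$ vanish, and its lower right $r\times r$
block has characteristic polynomial $x^r-D$. Hence $A$ has rank $r$ and $r$
distinct non-zero eigenvalues, so it is diagonalizable. Its characteristic
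polynomial is $x^l(x^r-D)$, the same as that of $U/r$ on $\amb$.
Theorem \ref{formal} now completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{main}$]
Propositions \ref{exptype} and \ref{mellin} verify the two hypotheses of
Theorem \ref{criterion}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bk}
A.~I. Bondal and M.~M. Kapranov.
Representable functors, Serre functors, and reconstructions.
{\em Izv. Akad. Nauk SSSR Ser. Mat.}, 53(6):1183--1205, 1989.

\bibitem{cs}
A.~Canonaco and P.~Stellari.
Non-uniqueness of Fourier--Mukai kernels.
{\em Math. Z.}, 272(1-2):577--588, 2012.

\bibitem{chen}
Z.~Chen.
On the exponential type conjecture.
arXiv:2409.03922.

\bibitem{cot}
G.~Cotti.
Cyclic stratum of Frobenius manifolds, Borel--Laplace
$(\alpha,\beta)$-multitransforms, and integral representations of solutions of
quantum differential equations.
arXiv:2005.08262.

\bibitem{dubicm}
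B.~Dubrovin.
Geometry and analytic theory of Frobenius manifolds.
In {\em Proceedings of the International Congress of Mathematicians, Vol.~II
(Berlin, 1998)}, pages 315--326, 1998.

\bibitem{dubpai}
B.~Dubrovin.
Painlev\'e transcendents in two-dimensional topological field theory.
In {\em The Painlev\'e property}, pages 287--412. Springer, New York, 1999.

\bibitem{ggi}
S.~Galkin, V.~Golyshev, and H.~Iritani.
Gamma classes and quantum cohomology of Fano manifolds: Gamma conjectures.
{\em Duke Math. J.}, 165(11):2005--2077, 2016.

\bibitem{gi}
S.~Galkin and H.~Iritani.
Gamma conjecture via mirror symmetry.
arXiv:1508.00719.

\bibitem{giv}
A.~Givental.
Equivariant Gromov--Witten invariants.
{\em Internat. Math. Res. Notices}, (13):613--663, 1996.

\bibitem{guz}
D.~Guzzetti.
Stokes matrices and monodromy of the quantum cohomology of projective spaces.
{\em Comm. Math. Phys.}, 207(2):341--383, 1999.

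\bibitem{hl}
D.~Halpern-Leistner.
The noncommutative minimal model program.
arXiv:2301.13168.

\bibitem{hsa}
C.~Hertling and C.~Sabbah.
Examples of non-commutative Hodge structures.
{\em J. Inst. Math. Jussieu}, 10(3):635--674, 2011.

\bibitem{hse}
C.~Hertling and C.~Sevenheck.
Nilpotent orbits of a generalization of Hodge structures.
{\em J. Reine Angew. Math.}, 609:23--80, 2007.

\bibitem{hkls}
J.~Hu, H.-Z. Ke, C.~Li, and Z.~Su.
Gamma conjecture II via global Gamma-I.
arXiv:2606.07418.

\bibitem{huy}
D.~Huybrechts.
{\em Fourier--Mukai transforms in algebraic geometry}.
Oxford University Press, Oxford, 2006.

\bibitem{iriper}
H.~Iritani.
Quantum cohomology and periods.
{\em Ann. Inst. Fourier (Grenoble)}, 61(7):2909--2958, 2011.

\bibitem{irisur}
H.~Iritani.
Gamma classes and quantum cohomology.
arXiv:2307.15938.

\bibitem{kuzhoc}
A.~Kuznetsov.
Hochschild homology and semiorthogonal decompositions.
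arXiv:0904.4330.

\bibitem{kuzbas}
A.~Kuznetsov.
Base change for semiorthogonal decompositions.
{\em Compos. Math.}, 147(3):852--876, 2011.

\bibitem{ps}
D.~Pomerleano and P.~Seidel.
The quantum connection, Fourier--Laplace transform, and families of
$A_\infty$-categories.
arXiv:2308.13567.

\bibitem{rs}
T.~Reichelt and C.~Sevenheck.
Non-affine Landau--Ginzburg models and intersection cohomology.
{\em Ann. Sci. \'Ec. Norm. Sup\'er. (4)}, 50(3):665--753, 2017.

\bibitem{ss}
F.~Sanda and Y.~Shamoto.
An analogue of Dubrovin's conjecture.
{\em Ann. Inst. Fourier (Grenoble)}, 70(2):621--682, 2020. arXiv:1705.05989.

\bibitem{shsh}
Y.~Shen and M.~Shoemaker.
Quantum spectrum and Gamma structure for standard flips.
arXiv:2502.08762.

\bibitem{sz}
Y.~Shen and M.~Zhang.
Quantum spectrum and Gamma structures for quasi-homogeneous polynomials of
general type.
arXiv:2309.07446.

\bibitem{was}
W.~Wasow.
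{\em Asymptotic expansions for ordinary differential equations}.
Interscience, New York, 1965.

\bibitem{zul}
V.~Zuliani.
Semiorthogonal decompositions of projective spaces from small quantum cohomology.
arXiv:2406.17616.

\end{thebibliography}
\end{document}
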